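# Payne's inequality between buckling and membrane eigenvalues of symmetric domains

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper compares two classical spectra of a bounded open set $\Omega\subset\mathbf R^d$. These are the membrane (Dirichlet) eigenvalues $\lambda_1\le\lambda_2\le\dots$ and the buckling eigenvalues $\Lambda_1\le\Lambda_2\le\dots$ of the clamped plate.

In 1955 Payne [P] proved that $\lambda_2\le\Lambda_1$ for plane domains, and conjectured that
$$
\lambda_{k+1}\le\Lambda_k \tag{1.1}
$$
for every $k$. The conjecture was recently established for odd $k$ in [O]. For even $k$ it is open, beginning with $k=2$. On an interval, (1.1) is false for every even $k$.

We prove that

*if a plane domain is invariant under a rotation of order $q\ge3$, then (1.1) holds for all $k$ not divisible by $\operatorname{lcm}(2,q)$, and the stronger inequality $\lambda_{k+2}\le\Lambda_k$ holds for all $k\not\equiv0,-1\pmod q$ (Theorems 1 and 2).*

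In particular, the case $k=2$ is settled for every such domain. No regularity, convexity or connectedness is assumed.

In higher dimensions we find an obstruction to the failure of (1.1) in terms of characters (Theorem 3). We also prove (1.1) for all $k$, with a larger shift of the index, for domains invariant under $SO(p_1)\times\dots\times SO(p_s)$, where $p_1+\dots+p_s=d$ and all $p_i\ge2$ (Theorem 4).

These results fall short of Payne's conjecture. They say nothing new about domains without symmetry, and in the plane they leave open the multiples of $\operatorname{lcm}(2,q)$. In 3.3 we show that our argument cannot reach these indices.

The use of derivatives of buckling eigenfunctions as trial functions for the membrane is due to Payne [P]. Levine and Weinberger [LW] used derivatives in the same way to compare Dirichlet and Neumann eigenvalues. What we add is the observation that differentiation changes the symmetry type of a function, while the membrane and the plate have the same symmetries. Earlier work is reviewed in chapter 5.

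## 2. The membrane form and the buckling space

### 2.1. Two eigenvalue problems

Let $\Omega\subset\mathbf R^d$ be a nonempty bounded open set. Functions are complex valued and are extended by zero to $\mathbf R^d$, and $\|\cdot\|$ is the $L^2$-norm. The numbers $\lambda_k$ and $\Lambda_k$, repeated according to multiplicity, are the min-max values of the quotients
$$
\frac{\|\nabla u\|^2}{\|u\|^2}\ \text{ on } H^1_0(\Omega),\qquad
\frac{\|\Delta u\|^2}{\|\nabla u\|^2}\ \text{ on } H^2_0(\Omega).
$$

Fix $\mu>0$. Let $V$ be the span of the membrane eigenfunctions with eigenvalues at most $\mu$. Let $B$ be the span of the buckling eigenfunctions with eigenvalues at most $\mu$. Put
$$
N=\dim V,\qquad K=\dim B .
$$
Both spaces are closed under complex conjugation, and both are invariant under every isometry of $\mathbf R^d$ that preserves $\Omega$. Moreover,
$$
\|\Delta u\|^2\le\mu\|\nabla u\|^2\qquad\text{for } u\in B. \tag{2.1}
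$$
If $\mu=\Lambda_k$, then $K\ge k$, and the inequality $\lambda_{k+m}\le\Lambda_k$ is equivalent to $N\ge k+m$.

On $H^1_0(\Omega)$ consider the Hermitian form
$$
Q(u,v)=\int\big(\nabla u\cdot\overline{\nabla v}-\mu\,u\bar v\big)\,dx,\qquad Q(u)=Q(u,u).
$$
In terms of the unitary Fourier transform,
$$
Q(u)=\int(|\xi|^2-\mu)\,|\hat u(\xi)|^2\,d\xi. \tag{2.2}
$$
Let $\Pi$ be the orthogonal projection of $L^2(\Omega)$ onto $V$. It commutes with the symmetries of $\Omega$. We apply $Q$ and $\Pi$ componentwise to functions with values in a finite-dimensional Hermitian space $E$.

**Proposition 1.** *If $Q\le0$ on a subspace $X\subset H^1_0(\Omega)\otimes E$, then $\Pi:X\to V\otimes E$ is injective.*

*Proof of Proposition 1.* Let $w\ne0$ and $\Pi w=0$. The expansion of $w$ contains only membrane eigenfunctions with eigenvalues greater than $\mu$. Hence $Q(w)>0$, and $w\notin X$. ∎

**Proposition 2.** *If $u\in B$ and $u\neq0$, then $Q(u)<0$. Consequently $\Pi:B\to V$ is injective and $N\ge K$.*

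*Proof of Proposition 2.* By the Cauchy–Schwarz inequality and (2.1),
$$
\|\nabla u\|^4=\Big|\int\bar u\,\Delta u\Big|^2\le\|u\|^2\|\Delta u\|^2\le\mu\|u\|^2\|\nabla u\|^2 .
$$
Thus $Q(u)\le0$. If equality holds, then $\Delta u$ is a multiple of $u$ on all of $\mathbf R^d$. The Fourier transform of $u$ is then supported on a set of measure zero, so $u=0$. The last assertion follows from Proposition 1. ∎

### 2.2. Square roots of the Laplacian

Let $D$ be a homogeneous first order operator with constant coefficients, taking $E$-valued functions to $F$-valued functions. We call $D$ a *square root of the Laplacian* if its symbol satisfies
$$
|D(\xi)e|=|\xi|\,|e|\qquad\text{for all }\xi\in\mathbf R^d,\ e\in E .
$$

We need the following examples.

1) The gradient.

2) In the plane, the operators $2\partial$ and $2\bar\partial$, where
$$
\partial=\tfrac12(\partial_x-i\partial_y),\qquad \bar\partial=\tfrac12(\partial_x+i\partial_y).
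$$

3) The operator $d+d^*$, taking differential forms of even degree to forms of odd degree.

**Proposition 3.** *Let $D$ be a square root of the Laplacian. Then $Q(Du)\le0$ for all $u\in B\otimes E$, and the map*
$$
\Pi D:\ B\otimes E\to V\otimes F
$$
*is injective.*

*Proof of Proposition 3.* Since $u\in H^2_0(\Omega)\otimes E$, we have $Du\in H^1_0(\Omega)\otimes F$. By (2.2) and (2.1),
$$
Q(Du)=\int(|\xi|^2-\mu)\,|\xi|^2|\hat u|^2\,d\xi=\|\Delta u\|^2-\mu\|\nabla u\|^2\le0 .
$$
Also $\|Du\|=\|\nabla u\|$, so $D$ is injective on $B\otimes E$. It remains to apply Proposition 1 to the image of $D$. ∎

## 3. Plane domains

### 3.1. Counting by symmetry types

We identify $\mathbf R^2$ with $\mathbf C$. We begin with the statement that gives (1.1) for odd $k$. That result belongs to [O], and we include a proof to keep the paper self-contained.

**Proposition 4.** *Let $d=2$. If $K$ is odd, then $N\ge K+1$.*

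*Proof of Proposition 4.* Consider the complex bilinear form
$$
S(u,v)=Q(\partial u,\bar v)=\int\big(\nabla\partial u\cdot\nabla v-\mu\,(\partial u)\,v\big)\,dx\,dy,\qquad u,v\in B .
$$
Integration by parts shows that $S(u,v)=-S(v,u)$. A skew form on a space of odd dimension has a kernel. Since $B$ is closed under conjugation, there is a nonzero $u\in B$ such that
$$
Q(\partial u,v)=0\qquad\text{for all }v\in B. \tag{3.1}
$$

The function $\partial u$ is nonzero. It does not lie in $B$, for otherwise (3.1) would give $Q(\partial u)=0$, contrary to Proposition 2. By (3.1) and Propositions 2 and 3, the form $Q$ is nonpositive on the $(K+1)$-dimensional space $B\oplus\mathbf C\,\partial u$. Now apply Proposition 1. ∎

From now until the end of 3.2 we assume that
$$
\varepsilon\Omega=\Omega,\qquad \varepsilon=e^{2\pi i/q},\quad q\ge3 .
$$
For $j\in\mathbf Z/q\mathbf Z$, we say that $u$ has *type* $j$ if $u(\varepsilon z)=\varepsilon^ju(z)$. Let $n_j$ and $b_j$ be the dimensions of the subspaces of functions of type $j$ in $V$ and in $B$, respectively. Then
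$$
N=\sum_j n_j,\qquad K=\sum_j b_j .
$$

**Proposition 5.** *For every $j$,*
$$
n_j\ \ge\ \max(b_{j-1},\,b_j,\,b_{j+1}). \tag{3.2}
$$

*Proof of Proposition 5.* Differentiating the identity $u(\varepsilon z)=\varepsilon^ju(z)$, we obtain
$$
(\partial u)(\varepsilon z)=\varepsilon^{j-1}(\partial u)(z),\qquad
(\bar\partial u)(\varepsilon z)=\varepsilon^{j+1}(\bar\partial u)(z).
$$
The projection $\Pi$ preserves types. Hence $\Pi\bar\partial$, $\Pi$ and $\Pi\partial$ map the parts of $B$ of types $j-1$, $j$ and $j+1$, respectively, into the part of $V$ of type $j$. All three maps are injective by Propositions 2 and 3. ∎

**Proposition 6.**

*1) If $K\not\equiv0\pmod q$, then $N\ge K+1$.*

*2) If $K\not\equiv0,-1\pmod q$, then $N\ge K+2$.*

*Proof of Proposition 6.* Put
$$
\delta_j=\max(b_{j-1},b_j,b_{j+1})-b_j\ge0 .
$$
By (3.2), $N-K\ge\sum_j\delta_j$.

Let $t=\min_j b_j$ and $M=\{j:b_j=t\}$. If $q$ does not divide $K$, then the $b_j$ are not all equal. So $M$ is a nonempty proper subset of the cycle $\mathbf Z/q\mathbf Z$. Every element of $M$ that has a neighbour outside $M$ satisfies $\delta_j\ge1$. This gives the first statement.

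For the second, suppose that $\sum_j\delta_j=1$. The set $M$ is a union of maximal arcs of the cycle, and each endpoint of each arc contributes at least $1$ to the sum. Hence $M$ consists of a single point $j_0$, and
$$
\delta_{j_0}=1,\qquad \delta_j=0\ \text{ for } j\ne j_0 .
$$
If $j$ and $j+1$ both differ from $j_0$, then $\delta_j=\delta_{j+1}=0$ gives $b_j=b_{j+1}$. Thus all $b_j$ with $j\neq j_0$ are equal. Since $\delta_{j_0}=1$, their common value is $t+1$. Therefore $K=q(t+1)-1$, which is excluded. ∎

### 3.2. The inequalities

We now come to the main result.

**Theorem 1.** *Let a bounded open set in the plane be invariant under a rotation of order $q\ge3$. If $k$ is not divisible by $\operatorname{lcm}(2,q)$, then*
$$
\lambda_{k+1}\le\Lambda_k .
$$

*Proof of Theorem 1.* Take $\mu=\Lambda_k$ and suppose that $\lambda_{k+1}>\mu$. Then $N\le k\le K$, and Proposition 2 gives $N=K=k$. By Proposition 4, $k$ is even. By Proposition 6, $k$ is divisible by $q$. This contradicts the hypothesis. ∎

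For most residues of $k$ one more eigenvalue is gained.

**Theorem 2.** *Under the same assumption on the domain, if $k\not\equiv0,-1\pmod q$, then*
$$
\lambda_{k+2}\le\Lambda_k .
$$

*Proof of Theorem 2.* Take $\mu=\Lambda_k$. We have to show that $N\ge k+2$. There are three cases.

If $K\ge k+2$, this follows from Proposition 2.

If $K=k+1$, then $q$ does not divide $K$, and the first part of Proposition 6 applies.

If $K=k$, the second part of Proposition 6 applies. ∎

The shift by two in Theorem 2 cannot be increased, since the disc has $\Lambda_1=\lambda_2=\lambda_3<\lambda_4$.

For example, every domain with a threefold rotational symmetry satisfies (1.1) unless $6$ divides $k$. Every domain with a fourfold rotational symmetry satisfies (1.1) unless $4$ divides $k$, and for such a domain $\lambda_4\le\Lambda_2$.

### 3.3. The excluded indices

The proof of Theorem 1 uses only the operator $\partial$ and a symmetry whose derivative is multiplication by $\varepsilon$. It therefore applies without change to a finite disjoint union of flat cylinders, each of which is a rectangle in $\mathbf C$ with two opposite sides identified by a translation. One uses the Fourier transform on the corresponding infinite cylinders. We show that in this class the set of excluded indices is exact.

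On the interval $(0,1)$ the eigenvalues are well known:
$$
\lambda_j=j^2\pi^2,\qquad \Lambda_{2j-1}=4j^2\pi^2,\qquad \Lambda_{2j}=4x_j^2 ,
$$
where $x_j$ is the root of $\tan x=x$ in $(j\pi,\,j\pi+\pi/2)$. Hence $\Lambda_{2j}<\lambda_{2j+1}$.

Fix $j$ and consider the cylinder $C=(0,1)\times\mathbf R/h\mathbf Z$. Both problems decompose according to the Fourier modes of the second variable. The nonzero modes contribute only eigenvalues at least $4\pi^2/h^2$. For small $h$, the first $2j+1$ eigenvalues of each problem on $C$ are therefore those of the interval.

Put $m=\operatorname{lcm}(2,q)/2$, and let $X$ be the disjoint union of the rotated cylinders
$$
C,\ \varepsilon C,\ \dots,\ \varepsilon^{m-1}C .
$$
Since $\varepsilon^m=\pm1$ and $C$ is centrally symmetric, $X$ has a symmetry with derivative $\varepsilon$. The eigenvalues of $X$ are those of $C$, each repeated $m$ times. Thus for $k=2jm=j\operatorname{lcm}(2,q)$,
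$$
\Lambda_k(X)=\Lambda_{2j}(C)<\lambda_{2j+1}(C)=\lambda_{k+1}(X).
$$

So every index excluded in Theorem 1 is an index of failure for some $X$. These surfaces are not plane domains, and they do not contradict Payne's conjecture. They show that a proof for the remaining indices must use the embedding in the plane.

## 4. Domains in higher dimensions

### 4.1. Vanishing of characters

Let $G\subset O(d)$ be a closed subgroup that preserves $\Omega$. The next argument is the cancellation of supertraces familiar from the Lefschetz formula [AB].

**Theorem 3.** *Suppose that $\lambda_{k+1}>\Lambda_k$, and let $V$ be the span of the first $k$ membrane eigenfunctions. Then:*

*1) $V$ is $G$-invariant, and $\operatorname{tr}(g|V)=0$ for every $g\in G$ that fixes no nonzero vector of $\mathbf R^d$;*

*2) if $G$ is finite and acts freely on the unit sphere, then $|G|$ divides $k$;*

*3) if $G$ acts irreducibly on $\mathbf R^d$ and $d\ge2$, then $k\ge d+1$.*

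*Proof of Theorem 3.* Take $\mu=\Lambda_k$. As in the proof of Theorem 1, $N=K=k$. So $V$ is the space defined in 2.1, and $\Pi:B\to V$ is an isomorphism of $G$-modules.

1) Let $E^+$ and $E^-$ be the even and odd parts of the exterior algebra of $\mathbf C^d$. The operator $d+d^*$ commutes with $O(d)$. By Proposition 3,
$$
\Pi(d+d^*):\ B\otimes E^+\to V\otimes E^-
$$
is an injective map of $G$-modules. Both sides have dimension $2^{d-1}k$, so it is an isomorphism. Comparing characters, we obtain
$$
0=\operatorname{tr}(g|V)\,\big(\operatorname{tr}(g|E^+)-\operatorname{tr}(g|E^-)\big)=\operatorname{tr}(g|V)\,\det(1-g).
$$
The determinant is nonzero if $g$ fixes no nonzero vector.

2) By the first part, all elements of $G$ other than the identity have trace zero on $V$. Hence the dimension of the space of invariant functions in $V$ is
$$
\frac1{|G|}\sum_{g\in G}\operatorname{tr}(g|V)=\frac{k}{|G|},
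$$
and this number is an integer.

3) The average over $G$ of a nonnegative first membrane eigenfunction is a nonzero invariant element of $V$. Hence $B$ contains a nonzero invariant function $u$, which we may take to be real. By Proposition 3, $\Pi\nabla u\ne0$. So $e\mapsto\Pi(e\cdot\nabla u)$ is a nonzero equivariant map from $\mathbf R^d$ to the real functions in $V$. By irreducibility it is injective, and its image contains no nonzero invariant function. Therefore $k\ge d+1$. ∎

For instance, a domain in $\mathbf R^4$ invariant under the binary icosahedral group satisfies (1.1) unless $120$ divides $k$. A domain in $\mathbf R^3$ with the rotational symmetries of a Platonic solid satisfies (1.1) for $k=1,2,3$.

### 4.2. Block rotations

For the following groups no index has to be excluded.

**Theorem 4.** *Let $\mathbf R^d=\mathbf R^{p_1}\oplus\dots\oplus\mathbf R^{p_s}$ with $p=\min_i p_i\ge2$. Let $\Omega$ be invariant under $SO(p_1)\times\dots\times SO(p_s)$. Then for every $k$*
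$$
\lambda_{k+p}\le\Lambda_k .
$$

*Proof of Theorem 4.* The orbits are products of spheres, so $\Omega$ is also invariant under $G=O(p_1)\times\dots\times O(p_s)$. Let $x_{i1},\dots,x_{ip_i}$ be the coordinates in the $i$-th block, and let $r_i$ be the norm in this block.

For $\ell=(\ell_1,\dots,\ell_s)$, let $H_\ell$ be the tensor product of the spaces of homogeneous harmonic polynomials of degree $\ell_i$ on $\mathbf R^{p_i}$. These $G$-modules are irreducible and pairwise inequivalent. The space $L^2(\Omega)$ is the orthogonal sum of the corresponding isotypic components. The component of type $\ell$ is spanned by products $F(r_1,\dots,r_s)\,Y$ with $Y\in H_\ell$.

Take $\mu=\Lambda_k$. Among the types that occur in $B$, choose $\ell$ with the largest sum $\ell_1+\dots+\ell_s$. Then $B$ contains a nonzero function of the form
$$
u=F(r_1,\dots,r_s)\,Y,\qquad Y=\prod_{i=1}^s\zeta_i^{\,\ell_i},\qquad \zeta_i=x_{i1}+\sqrt{-1}\,x_{i2}.
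$$
Consider the operators
$$
D_{i2}=\frac{\partial}{\partial x_{i1}}+\sqrt{-1}\,\frac{\partial}{\partial x_{i2}},\qquad
D_{im}=\frac{\partial}{\partial x_{im}}\quad(3\le m\le p_i).
$$
The squared moduli of their symbols add up to $|\xi|^2$. So together they form a square root of the Laplacian. They all annihilate $Y$, and hence almost everywhere
$$
D_{i2}u=\frac1{r_i}\frac{\partial F}{\partial r_i}\,\zeta_i\,Y,\qquad
D_{im}u=\frac1{r_i}\frac{\partial F}{\partial r_i}\,x_{im}\,Y\quad(m\ge3).
$$
The polynomials $\zeta_i^{\ell_i+1}$ and $x_{im}\zeta_i^{\ell_i}$, $m\geq 3$, are harmonic. Thus each $D_{im}u$ has the type $\ell'$ obtained from $\ell$ by increasing $\ell_i$ by one.

By Proposition 3, at least one of the functions $\Pi D_{im}u$ is nonzero. So $V$ contains a copy of some $H_{\ell'}$. By the choice of $\ell$, this type does not occur in $B$. On the other hand, $V$ contains the copy $\Pi B$ of $B$.

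The space of harmonic polynomials of any positive degree on $\mathbf R^{p_i}$ has dimension at least $p_i$. We conclude that
$$
N\ \ge\ K+\dim H_{\ell'}\ \ge\ k+p .\qquad ∎
$$

For a ball, $\Lambda_1=\lambda_2=\dots=\lambda_{d+1}<\lambda_{d+2}$. So the shift in Theorem 4 is optimal for $s=1$.

## 5. Payne's conjecture

We close with a short account of the problem.

**Payne's Conjecture.** *For every bounded plane domain and every $k\ge1$ one has $\lambda_{k+1}\le\Lambda_k$.*

The principal earlier contributions known to us are the following.

1) Payne [P] proved the case $k=1$, in which the disc gives equality. The general case was discussed by Friedlander [F1].

2) Kelliher [K] proved that the Stokes eigenvalues of a plane domain are strictly larger than the membrane eigenvalues of the same index. For smooth simply connected domains the Stokes eigenvalues are the $\Lambda_k$. For these domains Theorems 1 and 2 therefore also sharpen his inequality in the symmetric case.

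3) A proof of the whole conjecture was announced by Liu [L] in 2021 and was withdrawn; see Friedlander's comment [F2].

4) The conjecture was proved for all odd $k$ in [O].

5) Buoso and Lotoreichik [BL] showed that Payne's inequality can fail on manifolds with boundary. The cylinders in 3.3 are examples of this kind, arranged to have a prescribed symmetry.

The proof of Proposition 6 shows how special a symmetric counterexample in the plane would have to be. The first $k$ eigenfunctions of both problems would be distributed equally among all $q$ symmetry types. This leads to the following question.

**Question.** *Can a plane domain with a rotational symmetry of order $q\ge3$ satisfy $n_j=b_j=k/q$ for all $j$, with $\mu=\Lambda_k$?*

A negative answer would prove Payne's conjecture, for all indices, for all such domains.
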